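\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Detecting a stochastic background of overlapping\\
gravitational wave events in non-Gaussian noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain a detection statistic for a background of extended, arbitrarily
overlapping events, observed by two separated detectors with colored,
non-Gaussian noise. The statistic is a cross-correlation of single-detector
likelihood ratios. Calibrated by time slides, it has an exact false alarm
probability and is locally most powerful among robust tests. We also bound the
detection probability of every robust test, and prove that the statistic attains
the bound when the background spectrum is weak. The proof of attainment assumes
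events of bounded signal-to-noise ratio, and noise that is Gaussian apart from
an unknown population of faint glitches.
\end{abstract}

Picture a population of gravitational wave events too faint to be found one at a
time. The resulting background is usually assigned to one of two classes by its
duty cycle, the mean number of events in progress at once. If (i) the duty cycle
is large, the strain is treated as Gaussian and two detectors are
cross-correlated \cite{AR}. If (ii) it is small, one uses a mixture likelihood.
Drasco and Flanagan \cite{DF} introduced that likelihood for events lasting one
time sample, in co-located detectors with white Gaussian noise. It has since
been extended to realistic detectors and waveforms
\cite{Thrane,ST,Lawrence,LK,BMR2}, and to a specific model of noise transients,
or glitches \cite{ST}. These extensions allow at most one event in each segment
of data.

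Overlapping events have been approached through higher moments \cite{Seto} and
through importance sampling \cite{Buscicchio}, the latter with corrections for
imperfectly known noise. The closest work to ours is that of Boybeyi, Mandic and
Romano \cite{BMR1}. For Gaussian noise and any event rate, they write the exact
likelihood as an integral with one variable per data point. To obtain a search
they discard the terms involving two or more events. As far as we know, the
sensitivity lost in this step has not been bounded, and the best sensitivity
available when the noise model cannot be trusted has not been determined. Here
we settle both questions for weak backgrounds of events of bounded strength, in
classes (i) and (ii) together. One consequence is that cross-correlation can be
far from optimal even in class (i).

Let the two detectors have outputs $h_i=n_i+s_i\in\mathbb{R}^N$ ($i=1,2$), each
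whitened with its own noise spectrum.\footnote{We take time to be periodic, the
idealization that makes a stationary covariance diagonal in frequency.
``Stationary'' means invariant under cyclic time shifts.} An event is the pair
$u=(u_1,u_2)$ of whitened responses it produces, so antenna patterns, time
delays and noise color are all contained in $u$. Its network signal-to-noise
ratio is the Euclidean norm $|u|$. A \emph{population} is a finite stationary
measure on $\mathbb{R}^{2N}$. The signal $s=(s_1,s_2)$ is the sum of the points
of a Poisson process whose intensity is a population $\nu$. The \emph{reference
noises} $n_1,n_2$ are independent, with positive stationary densities $p_1,p_2$
that need not be Gaussian. The actual noise may also contain the Poisson sum of
an unknown glitch population $g$, each member of which appears in one detector
only.

A test is a function $\varphi(h)\in[0,1]$, the probability of claiming a
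detection. Fix a divisor $M$ of $N$, and let $\tau$ be the time shift by $N/M$
samples. Fix $\epsilon\in(0,1)$ with $\epsilon M$ an integer. We call a test
\emph{robust} if $\E\varphi\le\epsilon$ whenever $h_1$ and $h_2$ are independent
and the distribution of $h_2$ is invariant under $\tau$.\footnote{Noise that is
correlated between the sites is outside our scope. Without further information
it can imitate any background.} Throughout, $Z$ is a standard normal variable,
$\Phi$ is its distribution function, and $z$ is defined by $\Phi(-z)=\epsilon$.

To motivate the statistic, we start from the likelihood ratio for a single known
event,
\begin{equation}
L_u(h)=(1+\ell_1)(1+\ell_2),\qquad
\ell_i=\frac{p_i(h_i-u_i)}{p_i(h_i)}-1 .
\end{equation}
The likelihood ratio $\Lambda$ for the background is the average of $L_s(h)$
over all configurations of events. For a finite signed measure $m$, define the
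much simpler quantity
\begin{equation}
F_m(h)=\int\bigl[L_w(h)-1\bigr]\,dm(w),
\end{equation}
which has mean zero in the reference noise. The term of $\Lambda$ linear in the
event rate is $S=F_\nu$. In Gaussian noise this is the single-event term kept in
Ref.~\cite{BMR1}. The following identity shows that $F_m$ controls the behavior
of a test at all rates, and not only at first order.

\begin{lemma}\label{flow}
Let $\lambda_0,\lambda_1$ be populations. Let $s_t$ be the Poisson sum with
intensity $\lambda_t=(1-t)\lambda_0+t\lambda_1$, independent of $n$. For any
test, $\beta(t)=\E\,\varphi(n+s_t)$ satisfies
\begin{equation}\label{eq:flow}
\beta'(t)=\E\bigl[\varphi(n+s_t)\,F_{\lambda_1-\lambda_0}(n)\bigr],
\qquad 0\le t\le1 .
\end{equation}
\end{lemma}

\begin{proof}
Put $m=\lambda_1-\lambda_0$. The distribution of $s_t$ is the convolution
exponential of the signed measure $\int(\delta_w-\delta_0)\,d\lambda_t(w)$. The
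exponential series converges in total variation and may be differentiated term
by term. Hence
\[
\beta'(t)=\int\E\bigl[\varphi(n+s_t+w)-\varphi(n+s_t)\bigr]\,dm(w).
\]
A change of variable in $n$ gives
$\E\,\varphi(n+s_t+w)=\E[\varphi(n+s_t)L_w(n)]$.
\end{proof}

The argument of $F$ in Eq.~\eqref{eq:flow} is the reference noise alone, however
many events overlap. The same mechanism makes Fisher information decrease when
independent noise is added \cite{Stam}.

The statistic $S$ responds to glitches as well as to signals. To remove that
response, let $\bar\nu$ be the sum of the images of $\nu$ under
$u\mapsto(u_1,0)$ and $u\mapsto(0,u_2)$. These are glitches that imitate the
events in each detector separately, as in the glitch model of Smith and Thrane
\cite{ST}. We propose the statistic
\begin{equation}\label{eq:Y}
Y_\nu(h)=F_{\nu-\bar\nu}(h)=\int\ell_1\,\ell_2\;d\nu(u).
\end{equation}
For very faint events, $Y_\nu$ becomes a cross-correlation of the gradients of
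$\ln p_i$, a statistic of the kind studied in Ref.~\cite{ACFR}. For the model of
Ref.~\cite{DF}, with rate $\xi$ per sample and Gaussian amplitudes of variance
$\alpha$, it is
\begin{equation}
Y_\nu=\xi\sum_k\left[
\frac{e^{\alpha(h_1^k+h_2^k)^2/(2+4\alpha)}}{\sqrt{1+2\alpha}}
-\sum_{i=1}^2\frac{e^{\alpha(h_i^k)^2/(2+2\alpha)}}{\sqrt{1+\alpha}}+1\right].
\end{equation}

We set the threshold by the familiar method of time slides. Write
$h^{(j)}=(h_1,\tau^jh_2)$ and $Y_j=Y_\nu(h^{(j)})$ for $j=0,\dots,M-1$. The
\emph{slide test} claims a detection when $Y_0$ is among the $\epsilon M$ largest
of the $Y_j$, with ties broken at random. It is unchanged when $\nu$ is
multiplied by a positive constant, so the event rate need not be known.

\begin{theorem}\label{local}
The slide test is robust, with false alarm probability exactly $\epsilon$. It is
also locally most powerful. That is, let $\beta_\varphi(t)$ be the detection
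probability of $\varphi$ for the population $t\nu$ in the reference noise. Among
robust tests with $\beta_\varphi(0)=\epsilon$, the slide test maximizes
$\beta_\varphi'(0)$.
\end{theorem}

\begin{proof}
We condition on the set of slides, following Lehmann and Stein \cite{LS}. The
slide test has $\sum_j\varphi(h^{(j)})=\epsilon M$ for every $h$. When all the
$h^{(j)}$ have the same distribution, this gives $\E\varphi=\epsilon$.

Now let $\varphi$ be any robust test. Apply the definition with $h_1$ fixed and
$h_2$ uniformly distributed over the slides of a fixed vector. This gives
$\sum_j\varphi(h^{(j)})\le\epsilon M$ for every $h$, with equality almost
everywhere if $\beta_\varphi(0)=\epsilon$. By stationarity, $F_{\bar\nu}$ takes
the same value on all slides, so
$\E[\varphi F_{\bar\nu}]=\epsilon\,\E F_{\bar\nu}=0$. Lemma~\ref{flow} then gives
\[
\beta_\varphi'(0)=\E[\varphi S]=\E[\varphi Y_\nu]
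=\frac1M\,\E\sum_j\varphi(n^{(j)})\,Y_j(n).
\]
The weights $\varphi(n^{(j)})$ lie in $[0,1]$ and add up to $\epsilon M$. The sum
is therefore largest when they are placed on the $\epsilon M$ largest $Y_j$.
\end{proof}

Local optimality concerns backgrounds too weak to be detected reliably. We next
give a limit that holds at every rate and for every method, including the exact
likelihood and trained classifiers. Let $d_W(F,F')$ denote the supremum of
$|\E f(F)-\E f(F')|$ over functions $f$ with Lipschitz constant $1$.

\begin{theorem}\label{ceiling}
For any $\nu$, $g$ and reference noise, the detection probability $P$ of any
robust test obeys
\begin{equation}\label{eq:L1}
P\le\epsilon+\tfrac12\,\E|Y_\nu(n)| .
\end{equation}
If $\rho^2=\E\,Y_\nu(n)^2$ is finite, then also
\begin{equation}\label{eq:ceiling}
P\le\Phi(\rho-z)+e^{z^2/2}\,\delta,\qquad
\delta=d_W\bigl(Y_\nu(n),\rho Z\bigr).
\end{equation}
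With $S$ in place of $Y_\nu$, both bounds hold for every test, robust or not,
whose false alarm probability in the actual noise is at most $\epsilon$.
\end{theorem}

\begin{proof}
Use Lemma~\ref{flow} with $\lambda_0=g+\bar\nu$ and $\lambda_1=g+\nu$, and write
$F=Y_\nu(n)$. At $t=0$ the outputs are independent and stationary, so
$\beta(0)\le\epsilon$. At $t=1$ we have $\beta(1)=P$. Since $0\le\varphi\le1$
and $\E F=0$, we have $\beta'\le\E F_+=\frac12\E|F|$, which proves
Eq.~\eqref{eq:L1}.

Next put $y=z-\rho t$ and $\beta_*(t)=\Phi(-y)$, so that
$\beta_*'=\rho\,\Phi'(y)$. We have
$\varphi F\le\rho y\,\varphi+(F-\rho y)_+$ and
$\E(Z-y)_+=\Phi'(y)-y\beta_*$. Therefore
\[
\beta'\le\rho y\beta+\rho\,\E(Z-y)_++\delta
=\beta_*'+\rho y(\beta-\beta_*)+\delta .
\]
This says that $[e^{y^2/2}(\beta-\beta_*)]'\le\delta\,e^{y^2/2}$. Integrate from
$0$ to $1$, using $\beta(0)\le\beta_*(0)$ and $y(t)^2\le z^2+y(1)^2$, to obtain
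Eq.~\eqref{eq:ceiling}. For the last statement take $\lambda_0=g$.
\end{proof}

To show that Eq.~\eqref{eq:ceiling} is attained, we take the reference noise
from now on to be Gaussian with unit variance. Then
$L_w=\exp(w\cdot h-|w|^2/2)$ and $\E[L_wL_v]=e^{w\cdot v}$. For two populations
we obtain
\begin{equation}\label{eq:inner}
(\mu|\nu)\equiv\E[Y_\mu(n)Y_\nu(n)]
=\iint\bigl(e^{u_1\cdot v_1}-1\bigr)\bigl(e^{u_2\cdot v_2}-1\bigr)\,
d\mu(u)\,d\nu(v).
\end{equation}
Expanding the exponentials gives
\begin{equation}\label{eq:rho}
\rho^2=(\nu|\nu)=\sum_{a,b\ge1}\frac{\|\kappa_{ab}\|^2}{a!\,b!},\qquad
\kappa_{ab}=\int u_1^{\otimes a}\otimes u_2^{\otimes b}\,d\nu .
\end{equation}
Here the $\kappa_{ab}$ are the mixed cumulant tensors of the signal, and
$\|\cdot\|^2$ is the sum of squared entries. The first term,
$\rho_{\rm cc}^2=\|\kappa_{11}\|^2$, is the squared signal-to-noise ratio of the
optimally filtered cross-correlation $X=h_1\cdot\kappa_{11}h_2$ \cite{AR}. We
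also write $\rho_S^2=\E\,S(n)^2=\iint(e^{u\cdot v}-1)\,d\nu\,d\nu$. Since $Y_\nu$
and $F_{\bar\nu}$ are uncorrelated, $\rho_{\rm cc}\le\rho\le\rho_S$.

For a signed measure $m$, let $\gamma_m$ be the largest eigenvalue and $W_m$ the
trace of the matrix $C_m=\int ww^T\,d|m|(w)$. Since $C_\nu$ is the covariance of
the whitened signal, $\gamma_\nu$ is the peak ratio of signal to noise spectral
density in the network. We allow the search to use a population $\mu$ that
differs from the true population $\nu$. By the \emph{weak background limit} we
mean any sequence of problems with $N\to\infty$ and the following properties.
\begin{enumerate}
\item[(a)] The populations $\mu$, $\nu$ and $g$ have zero mean
($\int u\,d\nu=0$, and so on) and are supported in $|u|\le R$, with $R$
fixed.\footnote{The signal has zero mean if polarization angles are uniformly
distributed, since a rotation by $\pi/2$ reverses the strain. Any stationary
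population has zero mean once the zero-frequency component is removed.}
\item[(b)] With $\gamma=\max(\gamma_\mu,\gamma_\nu)$ and $W=\max(W_\mu,W_\nu)$,
we have $\gamma\to0$ and $\gamma_g\to0$, while $\gamma W$ stays bounded.
\item[(c)] $M\to\infty$, and each event of $\mu$ or $\nu$ is confined, in both
detectors together, to at most $N/(2M)$ consecutive samples.
\item[(d)] $(\mu|\mu)$ and $(\nu|\nu)$ have positive limits, and
$(\mu|\nu)/(\mu|\mu)^{1/2}\to r$.
\end{enumerate}
For a fixed spectral shape, $\gamma W$ is of order $N\gamma^2$. Condition (b)
thus describes the usual situation of a spectrum far below the noise, brought to
the edge of detectability by long integration. No condition is placed on the duty
cycle. The ratio $\gamma_g/\gamma$ may diverge, so the glitches may carry far
more power than the signal.

\begin{theorem}\label{main}
In the weak background limit, the detection probability of the slide test based
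on $Y_\mu$ tends to $\Phi(r-z)$, whatever the glitch population. For $\mu=\nu$ it
is
\begin{equation}\label{eq:main}
P=\Phi(\rho-z)+o(1),
\end{equation}
and no robust test exceeds this by more than $o(1)$. If $g=0$, the test
$S>z\rho_S$ has false alarm probability $\epsilon+o(1)$ and detection probability
$\Phi(\rho_S-z)+o(1)$. The level $\epsilon$ test based on the exact likelihood
ratio $\Lambda$ exceeds this by at most $o(1)$.
\end{theorem}

The proof rests on two estimates. The first says that $F_m(n)$ is nearly
Gaussian. The second says that a weak population shifts it by nearly a constant.
Below, $c$ denotes constants that depend only on $R$.

\begin{lemma}\label{estimates}
Let $m$ be a finite signed measure and $\lambda$ a population, both with zero
mean and supported in $|w|\le R$. Suppose that $\gamma_\lambda\le1$ and
$\sigma^2=\E F_m(n)^2>0$. Let $s$ be the Poisson sum with intensity $\lambda$,
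independent of $n$, and put $\Delta=F_m(n+s)-F_m(n)$. Then
\begin{gather}
d_W\bigl(F_m(n),\sigma Z\bigr)\le c\,(\gamma_m^3W_m)^{1/2}/\sigma,
\label{eq:clt}\\
\E\Delta=\int\bigl(e^{a(w)}-1\bigr)\,dm(w),\qquad
\Var\Delta\le c\,\gamma_\lambda\gamma_mW_m, \label{eq:shift}
\end{gather}
where $a(w)=\int(e^{w\cdot v}-1)\,d\lambda(v)$.
\end{lemma}

\begin{proof}
We use three standard results. The Gaussian Poincar\'e inequality \cite{NP} is
$\Var f(n)\le\E|\nabla f(n)|^2$. The Poisson Poincar\'e inequality \cite{LP} is
$\Var f(s)\le\int\E[f(s+v)-f(s)]^2\,d\lambda(v)$. Stein's bound \cite{NP} states
that if $\E[Ff(F)]=\E[\Gamma f'(F)]$ for every $f$ with a bounded continuous
derivative, then $d_W(F,\sigma Z)\le\E|\Gamma-\sigma^2|/\sigma$. The idea of
combining the first and third is Chatterjee's \cite{Chatterjee}. Bounded supports
justify all the exchanges of integrals and derivatives below.

For a real function $f$, the Cauchy--Schwarz inequality applied along an
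arbitrary unit vector gives
\begin{equation}\label{eq:bessel}
\Bigl|\int f(w)\,w\,dm\Bigr|^2\le\gamma_m\int f^2\,d|m| .
\end{equation}
For $0\le x\le1$ we have $\nabla L_{xw}=xwL_{xw}$ and $\E L_{xw}^2\le e^{R^2}$.
For nonrandom $f$, the Gaussian Poincar\'e inequality and Eq.~\eqref{eq:bessel}
therefore give
\begin{equation}\label{eq:var}
\Var\int f(w)\,L_{xw}(n)\,dm\le e^{R^2}\gamma_m\int f^2\,d|m| .
\end{equation}

We first prove Eq.~\eqref{eq:clt}. For a differentiable function $\psi$ that,
with its gradient, grows at most exponentially,
\[
\E[(L_w-1)\psi]=\E[\psi(n+w)-\psi(n)]
=\int_0^1\E[L_{tw}\,w\cdot\nabla\psi]\,dt .
\]
Take $\psi=f(F_m)$ and integrate over $w$. This gives the hypothesis of Stein's
bound, with
\[
\Gamma=\int_0^1\Gamma_t\,dt,\qquad
\Gamma_t=\iint(w\cdot v)\,L_{tw}L_v\,dm(w)\,dm(v).
\]
The choice $f(F)=F$ shows that $\E\Gamma=\sigma^2$. The gradient is
$\nabla\Gamma_t=tV_{t,1}+V_{1,t}$, where
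\[
V_{x,y}=\int w\,L_{xw}\,Q_y(w)\,dm(w),\qquad
Q_y(w)=\int(w\cdot v)\,L_{yv}\,dm(v).
\]
Now $L_{xw}^2=e^{x^2|w|^2}L_{2xw}$, and a factor $L_{2xw}$ inside an expectation
shifts $n$ by $2xw$. Hence, for $x,y\in[0,1]$,
\[
\E\bigl[L_{xw}^2Q_y(w)^2\bigr]\le e^{R^2}\,
\E\Bigl(\int(w\cdot v)\,e^{2xy\,w\cdot v}L_{yv}\,dm(v)\Bigr)^2 .
\]
Because $m$ has zero mean, the integral in parentheses has expectation
$\int(w\cdot v)(e^{2xy\,w\cdot v}-1)\,dm(v)$, which is at most $c\gamma_m|w|^2$
in absolute value. By Eq.~\eqref{eq:var}, its variance is at most
$c\gamma_m^2|w|^2$. The right side is thus at most $c\gamma_m^2|w|^2$, and
Eq.~\eqref{eq:bessel} gives $\E|V_{x,y}|^2\le c\gamma_m^3W_m$. The Gaussian
Poincar\'e inequality now gives $\Var\Gamma\le c\gamma_m^3W_m$, and Stein's bound
gives Eq.~\eqref{eq:clt}.

We turn to Eq.~\eqref{eq:shift}. With $f_s(w)=e^{w\cdot s}-1$, we have
$\Delta=\int f_s(w)L_w(n)\,dm$. The Poisson generating function is
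$\E e^{w\cdot s}=e^{a(w)}$, which gives the stated mean. Because $\lambda$ has
zero mean, $0\le a(w)\le c\gamma_\lambda|w|^2$ for $|w|\le2R$. It follows that
\begin{equation}\label{eq:fs}
\E\int f_s^2\,d|m|=\int\bigl(e^{a(2w)}-2e^{a(w)}+1\bigr)\,d|m|
\le c\,\gamma_\lambda W_m .
\end{equation}
Equations \eqref{eq:var} and \eqref{eq:fs} give
$\E\Var(\Delta\mid s)\le c\gamma_\lambda\gamma_mW_m$.

It remains to bound the variance of $H(s)=\E(\Delta\mid s)=\int f_s\,dm$. Adding
one event gives $H(s+v)-H(s)=H(v)+B_s(v)$, where
\[
B_s(v)=\int f_s(w)\bigl(e^{w\cdot v}-1\bigr)\,dm(w).
\]
Since $m$ has zero mean, $|H(v)|\le c\,v\cdot C_mv\le c\gamma_m$. Therefore
\[
\int H(v)^2\,d\lambda\le c\gamma_m\operatorname{tr}(C_mC_\lambda)
\le c\gamma_\lambda\gamma_mW_m .
\]
At fixed $s$, the integral $\int B_s^2\,d\lambda$ is the covariance of
$\int f_s(w)L_w\,dm$ and $\int B_s(v)L_v\,d\lambda$. Apply the Cauchy--Schwarz
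inequality, and then Eq.~\eqref{eq:var} to each factor. The result is
$\int B_s^2\,d\lambda\le c\gamma_\lambda\gamma_m\int f_s^2\,d|m|$. By
Eq.~\eqref{eq:fs}, its expectation is at most $c\gamma_\lambda^2\gamma_mW_m$. The
Poisson Poincar\'e inequality gives $\Var H(s)\le c\gamma_\lambda\gamma_mW_m$, as
required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\mu_j$ be the image of $\mu$ under $u\mapsto(u_1,\tau^{-j}u_2)$. The $j$th
slide of $Y_\mu$ is $Y_j=Y_{\mu_j}=F_{m_j}$, where $m_j=\mu_j-\bar\mu$. This
measure has zero mean, with $\gamma_{m_j}\le2\gamma$ and $W_{m_j}\le2W$. By (c),
two events that overlap in detector 1 cannot also overlap in detector 2 after a
nonzero relative slide. Equation \eqref{eq:inner} therefore gives
\[
(\mu_j|\mu_k)=(\mu|\mu)\,\delta_{jk},\qquad
(\mu_j|\nu)=(\mu|\nu)\,\delta_{j0}.
\]
Apply Eq.~\eqref{eq:clt} to $\theta m_j+\theta'm_k$, with $j\ne k$ and
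$(\theta,\theta')\ne(0,0)$ fixed. The bound is $O(\gamma)$, uniformly in $j$ and
$k$. By the Cram\'er--Wold theorem, $(Y_j(n),Y_k(n))/(\mu|\mu)^{1/2}$ tends to a
pair of independent standard normal variables, along any sequence of pairs
$j\ne k$.

Now add the signal and the glitches, so that $\lambda=\nu+g$ and
$\gamma_\lambda\to0$. By Eq.~\eqref{eq:shift}, the resulting change $\Delta_j$ in
$Y_j$ has variance $O(\gamma_\lambda)$. To find its mean, write
$a(u)=a_1+a_2+b$, where $a_1=a(u_1,0)$, $a_2=a(0,u_2)$ and
\[
b(u)=\int\bigl(e^{u_1\cdot v_1}-1\bigr)\bigl(e^{u_2\cdot v_2}-1\bigr)\,d\nu(v),
\qquad |b(u)|\le c\gamma_\nu|u|^2 .
\]
Glitches do not contribute to $b$, because for each of them one factor vanishes.
We obtain
\[
\E\Delta_j=\int(e^{a_1}-1)(e^{a_2}-1)\,d\mu_j
+\int e^{a_1+a_2}(e^b-1)\,d\mu_j .
\]
Call the first integral $J$. It may be large, but it does not depend on $j$,
since $a_2$ is invariant under $\tau$. The second integral is
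$\int b\,d\mu_j+O(\gamma_\lambda\gamma W)$, and $\int b\,d\mu_j=(\mu_j|\nu)$.
Hence
\begin{equation}\label{eq:rep}
Y_j(h)=Y_j(n)+J+(\mu|\nu)\,\delta_{j0}+o(1)
\end{equation}
in probability, uniformly in $j$.

We finish with an argument of Hoeffding \cite{Hoeffding}. Put
$\hat Y_j=(Y_j(h)-J)/(\mu|\mu)^{1/2}$. For fixed $y$, the fraction of indices
$j\ge1$ with $\hat Y_j>y$ has mean tending to $\Phi(-y)$. Its variance tends to
zero, because $M\to\infty$ and pairs of slides become independent. The
$(\epsilon M)$th largest of these values therefore tends to $z$ in probability.
Since $\hat Y_0$ tends in distribution to $Z+r$, the detection probability tends
to $\Phi(r-z)$. For $\mu=\nu$ this is Eq.~\eqref{eq:main}. Equation
\eqref{eq:clt} shows that $\delta\to0$ in Theorem~\ref{ceiling}, which gives the
matching upper bound.

For the statements about $S$, apply Lemma~\ref{estimates} with $m=\lambda=\nu$,
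noting that $\rho^2\le\rho_S^2\le c\gamma W$. We find
$d_W(S(n),\rho_SZ)\to0$, $\Var\Delta\to0$ and
$\E\Delta=\rho_S^2+O(\gamma^2W)$. These give the stated false alarm and detection
probabilities. The last part of Theorem~\ref{ceiling} bounds the test based on
$\Lambda$.
\end{proof}

The same proof covers cross-correlation, provided $\rho_{\rm cc}$ has a positive
limit. Form $\mu$ from $\nu$ by multiplying amplitudes by $\eta$ and the rate by
$\eta^{-2}$, so that $C_\mu=C_\nu$. As $\eta\to0$ at fixed $N$, the statistic
$Y_\mu$ tends pointwise to $X$, while $(\mu|\mu)$ and $(\mu|\nu)$ both tend to
$\rho_{\rm cc}^2$. If $\eta$ decreases fast enough with $N$, Eq.~\eqref{eq:rep}
and the normal limits carry over to $X$. Its detection probability is therefore
$\Phi(\rho_{\rm cc}-z)+o(1)$. Both $\rho$ and $\rho_{\rm cc}$ are proportional to
the event rate, so $Y_\nu$ lowers the detectable rate, and with it the detectable
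energy density, by the factor $\rho/\rho_{\rm cc}$.

This gain survives unlimited overlap. Let $w$ be a Rudin--Shapiro sequence
\cite{Rudin}, whose length $D$ is a power of two, scaled to have entries
$\pm D^{-1/2}$. It is a broadband waveform with $|w|=1$ and Fourier transform
obeying $|\tilde w|^2\le2$. Its autocorrelation $q_k$ thus has $q_0=1$ and
$\sum_kq_k^2\le2$. Let the events be time shifts of $\pm A(w,w)$, with equally
likely signs and total rate $\xi$ per sample. Then $\gamma_\nu\le4\xi A^2$,
$W_\nu=2N\xi A^2$, and
\[
\rho^2=N\xi^2\sum_kG(A^2q_k),\qquad
\rho_{\rm cc}^2=N\xi^2A^4\sum_kq_k^2,
\]
where $G(x)=\cosh2x-2\cosh x+1\ge x^2$. Separating the term $k=0$ gives
\begin{equation}\label{eq:gain}
\frac{\rho^2}{\rho_{\rm cc}^2}\ge1+\frac{G(A^2)-A^4}{2A^4}.
\end{equation}
Take $D$ of order $N^{3/4}$, and choose $\xi$, of order $N^{-1/2}$, to hold
$\rho$ fixed. Conditions (a)--(d) can then be met. The duty cycle $\xi D$
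diverges, and the distribution of each strain sample becomes Gaussian. Yet for
events with signal-to-noise ratio $A=2$ in each detector, Eq.~\eqref{eq:gain}
gives $\rho/\rho_{\rm cc}>6.7$.

Robustness costs little in this example. We have
\[
\rho_S^2-\rho^2=2N\xi^2\sum_k\bigl[\cosh(A^2q_k)-1\bigr]
\le4N\xi^2\bigl[\cosh(A^2)-1\bigr],
\]
so $\rho_S/\rho<1.04$ for $A=2$. To see what robustness buys, remove the signal
and add glitches $g=K\bar\nu$, with $K\to\infty$ and $K^2\gamma\to0$. By
Eq.~\eqref{eq:shift}, they shift $S$ by $K(\rho_S^2-\rho^2)+o(1)$. The false
alarm probability of the test $S>z\rho_S$ then tends to one. The same glitches
change neither the false alarm probability of the slide test nor its limiting
detection probability.

To evaluate $Y_\mu$ for Gaussian reference noise, one computes each detector's
matched filter output for a template $u$, and forms
$\ell_i=\exp(u_i\cdot h_i-|u_i|^2/2)-1$ at every arrival time. One then
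cross-correlates the two series and integrates over templates. All slides
together take $O(N\log N)$ operations per template, and the data are never
divided into segments. If the population is uncertain, one can maximize
$Y_\mu/(\mu|\mu)^{1/2}$ over a family of populations in every slide. The false
alarm probability stays exact, since that part of Theorem~\ref{local} holds for
any statistic.

Theorems \ref{local} and \ref{ceiling} hold at finite $N$, for events of any
strength and for non-Gaussian reference noise. Theorem~\ref{main} is asymptotic,
and its constants grow rapidly with $R$. We have not shown that $Y_\nu$ is
optimal at detectable rates when a few nearly resolvable events carry most of the
information, as may happen for binary black holes. Mixture likelihoods
\cite{ST,BMR2} may be more sensitive there. Likewise, loud glitches cannot raise
the false alarm probability, but they can reduce the sensitivity, and in practice
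they should be vetoed or included in $p_1$ and $p_2$.

\end{document}
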